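\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Logarithmic coefficients and two-sided multifractality]{Logarithmic coefficients and two-sided multifractality of Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral means spectrum of a bounded univalent function has recently been shown to be at most $p^2/4$ on $[-2,2]$, a bound which contains Brennan's conjecture. A Jordan curve carries two harmonic measures, and a conjectural two-sided bound for their joint spectrum contains both this result and Beurling's inequality. We prove the two-sided bound for all exponents, rotation included, on every quasicircle whose distortion is below an absolute constant. On an arbitrary quasicircle, we prove it to leading order at the origin of the moment plane. It follows that the constant in Makarov's law of the iterated logarithm is at most $\sqrt{1-d}$, where $d$ is the lower local dimension of the welding measure. The last two results rest on an inequality, valid in the whole class $\mathcal S$, between the coefficients of $\log(wf'/f)$ and the relative entropy of the two harmonic measures of a level curve. The two-sided bound remains open when neither the distortion nor the exponents are small.
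\end{abstract}

\maketitle

\section{Introduction}
\subsection{Coefficients and harmonic measure}
Let $\mathcal S$ be the class of univalent functions in the unit disk $\D$ with $f(0)=0$, $f'(0)=1$. De Branges' solution of the Bieberbach problem \cite{dB} goes through the logarithmic coefficients $\gamma_n$ of $f$. Taking one more logarithm defines a second sequence $(c_n)$:
\begin{equation}\label{cn}
w\frac{f'(w)}{f(w)}=1+2\sum_{n\ge1}n\gamma_nw^n=\exp\sum_{n\ge1}c_nw^n .
\end{equation}
The growth of $\sum|c_n|^2r^{2n}$ as $r\to1$ measures the fluctuations of harmonic measure at a typical boundary point, which are the subject of Makarov's law of the iterated logarithm \cite{M85}. Large deviations are described by the integral means spectrum \cite{M98}.

Kraetzer \cite{Kr} conjectured that the universal spectrum of bounded univalent functions equals $p^2/4$ on $[-2,2]$, the case $p=-2$ being Brennan's conjecture. In 2026, two preprints by OpenAI \cite{O1,O2} proved Brennan's conjecture and showed that the spectrum is less than $1/4$ at $p=-1$. Binder, Ivrii, Prause and Smirnov \cite{BIPS} simplified the underlying count of critical points and obtained the upper bound $p^2/4$ on the whole interval. By the same method, Hedenmalm \cite{He} showed that the maximal asymptotic variance in $\mathcal S$ is less than $1$.

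These results concern one side of a curve. The two sides compete, as Beurling's inequality shows (see \cite{BCGJ}). Suppose that the arc of diameter $\delta$ around a point has inner and outer harmonic measures $\delta^{\alpha_+}$ and $\delta^{\alpha_-}$, and that the curve spirals there at rate $\gamma$, in the sense of Binder \cite{Bi}. The dimension of the set of such points is expected to be at most
\begin{equation}\label{F}
\mathcal F(\alpha_+,\alpha_-,\gamma):=
\frac{2\alpha_+\alpha_--(1+\gamma^2)(\alpha_++\alpha_-)}{\alpha_+\alpha_--(1+\gamma^2)} .
\end{equation}
As far as we recall, this formula comes from lectures on joint work of Astala, Prause and Smirnov; we have no printed reference for it. The condition $\mathcal F\ge0$ is Beurling's inequality with rotation, while $\gamma=0$, $\alpha_-\to\infty$ gives $2-1/\alpha_+$, the dimension form of the bound $p^2/4$. For SLE curves, two-sided spectra were predicted by Duplantier \cite{Du}.

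Duplantier, Ho, Le and Zinsmeister \cite{DHLZ} brought the interior and exterior versions of whole-plane SLE into one moment plane by means of the mixed moments $|f'|^p/|f|^q$, and studied the corresponding universal spectrum. Their second exponent acts at infinity and has no effect for bounded maps. Here we let the second exponent weigh the harmonic measure of the other side, which is present at every point of the curve.

\subsection{Main results}
Let $\Gamma$ be a Jordan curve separating $0$ from $\infty$. Let $f=f_+$ and $f_-$ map the interior and the exterior of the unit circle conformally onto those of $\Gamma$, fixing $0$ and $\infty$ respectively. Denote by $\omega_+$, $\omega_-$ the harmonic measures seen from $0$ and $\infty$.

We use the lifts $F=F_+$ and $F_-$ given by $f_\pm(e^{iz})=e^{iF_\pm(z)}$. They commute with $z\mapsto z+2\pi$, and map the upper and lower half-planes onto disjoint domains $\Omega_\pm$. The welding is the increasing homeomorphism $\varphi:=F_-^{-1}\circ F$ of $\R$. For $z=x+iy$, $y>0$, set
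\[
b(z):=\log F'(z),\quad b(i\infty)=0,\qquad y^*:=\varphi(x+y)-\varphi(x).
\]
Thus $F'(z)$ is the value of $wf'/f$ at $w=e^{iz}$, and $y^*/y$ is the ratio of the outer to the inner harmonic measure of an arc. Brackets $\av{\cdot}$ denote the mean over $x\in[0,2\pi]$.

\begin{definition}
For $p\in\C$ and $q\ge0$, the \emph{two-sided integral means spectrum} of $\Gamma$ is
\[
\beta_\Gamma(p,q):=\limsup_{y\to0}\frac{\log\av{e^{\re (pb)}\,(y^*/y)^q}}{\log(1/y)} .
\]
\end{definition}

For $q=0$ this is the usual spectrum of $f$. The Legendre dual of \eqref{F} is the \emph{two-sided bound}
\begin{equation}\label{bound}
\beta_\Gamma\big(2\sigma\tau,\,|1-\sigma|^2\big)\le|\sigma+\bar\tau-1|^2,\qquad \sigma,\tau\in\C .
\end{equation}
For $\sigma=1$ it reads $\beta_\Gamma(p,0)\le|p|^2/4$. For $\sigma=-\tau=n\ge1$ it gives a family of two-sided Brennan inequalities,
\begin{equation}\label{brennan}
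\beta_\Gamma\big(-2n^2,(n-1)^2\big)\le1 .
\end{equation}
Recall that a $k$-quasicircle is the image of a circle under a quasiconformal map of the sphere whose Beltrami coefficient is bounded by $k$.

\begin{theorem}\label{main}
There is an absolute constant $k_0>0$ such that every $k_0$-quasicircle satisfies \eqref{bound} for all $\sigma,\tau\in\C$.
\end{theorem}

The constant $k_0$ does not depend on the exponents, and there is no error term. Both points matter: lenses arbitrarily close to a circle give equality in \eqref{brennan}, for correspondingly large $n$ (Section \ref{univ}).

We say that the point $f(e^{ix})$ has exponents $(\alpha_+,\alpha_-,\gamma)$ if, as $y\to0$, the quotients of $\log y$, $\log y^*$ and $\im b(z)$ by $\log(y|F'(z)|)$ tend to these three numbers. On a quasicircle, $y|F'(z)|$ is comparable to the diameter of the arc, so that this agrees with the description above.

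\begin{corollary}\label{dim}
Let $\alpha_+\alpha_->1+\gamma^2$. On a $k_0$-quasicircle, the set of points with exponents $(\alpha_+,\alpha_-,\gamma)$, if not empty, has Hausdorff dimension at most $\mathcal F(\alpha_+,\alpha_-,\gamma)$.
\end{corollary}

The next result requires no assumption on the curve.

\begin{theorem}\label{coef}
Let $f\in\mathcal S$, with coefficients $c_n$ as in \eqref{cn}, and let $T:=\log\frac1{1-r}\ge2$. Let
$H:=\int\log\frac{d\omega_+}{d\omega_-}\,d\omega_+$
be the relative entropy of the two harmonic measures of the curve $f(r\partial\D)$. Then, with an absolute constant $C$,
\[
\sum_{n\ge1}|c_n|^2r^{2n}\le\frac{TH}{T+H}+\log T+C .
\]
\end{theorem}

From it we deduce \eqref{bound} to leading order at the origin, for any distortion.

\begin{theorem}\label{lil}
Let $\Gamma$ be any quasicircle.
\begin{itemize}
\item[(i)] Uniformly for $0\le\lambda\le1$, as $p\to0$ in $\C$,
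\[
\beta_\Gamma\big(p,\tfrac14\lambda^2|p|^2\big)\le\tfrac14(1-\lambda)^2|p|^2+O_\Gamma(|p|^{11/5}).
\]
\item[(ii)] Let $d(x):=\liminf_{y\to0}\log y/\log y^*$. For almost every $x$,
\[
\limsup_{r\to1}\frac{|\log f'(re^{ix})|}{\sqrt{\log\frac1{1-r}\,\log\log\log\frac1{1-r}}}\le\sqrt{1-d(x)} .
\]
\end{itemize}
\end{theorem}

\begin{remark}
The main term in (i) is that of \eqref{bound} for $1-\sigma=\lambda\bar p/2$. The number $d(x)$ is the lower local dimension at $\varphi(x)$ of the image of Lebesgue measure under $\varphi$. Prause and Smirnov \cite{PS} bounded this dimension from below by $1-k^2$ when $\varphi$ has a $k$-quasiconformal extension. Part (ii) shows that the dimension itself controls Makarov's constant, however large the dilatation may be. For $d$ close to $0$, the bound is weaker than the strict one-sided estimate of \cite{He}.
\end{remark}

\subsection{Synopsis}
Section \ref{sec2} proves Theorem \ref{coef}. The critical point count of \cite{O1,BIPS} has a surplus over the complementary domain, which we bound from below by an explicit extension of the welding. Section \ref{sec3} localizes this inequality and proves Theorem \ref{lil}. Section \ref{sec4} is independent of both. It proves Theorem \ref{main} through a differential identity for mixed moments of $F'$ and of the outer Green function. Section \ref{univ} discusses sharpness and what remains open. We use without comment the classical distortion theorems for univalent maps \cite{Po} and the basic theory of quasiconformal maps \cite{AIM}.

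\section{Logarithmic coefficients and relative entropy}\label{sec2}
In this section all constants are absolute. Put $\epsilon:=\log(1/r)$, so that $\log(1/\epsilon)=T+O(1)$. We apply the notation above to $f_+(w)=f(rw)/r$ and its analytic boundary curve, with $f_-(w)\sim e^{t_0}w$ at infinity. The growth and distortion theorems give $0\le t_0\le2T$, together with
\begin{equation}\label{dist}
\begin{aligned}
&\im F\ge-2T-C,\quad y|F'|\le C,\quad |b'|\le C/(y+\epsilon)&&(0\le y\le1),\\
&|F-z|+|F'-1|+|b'|\le Ce^{-y}&&(y\ge1),\\
&|F_--z+it_0|\le C&&(y\le-1).
\end{aligned}
\end{equation}
Since $b=\sum c_nr^ne^{inz}$, the sum to be estimated is
\[
\Sigma:=\sum_{n\ge1}|c_n|^2r^{2n}=4\int_0^\infty y\av{|b'|^2}dy .
\]

Fix a smooth function $a_1$ on $(0,\infty)$ with $a_1'>0$, equal to $y/2$ near $0$ and to $y$ for $y\ge1$. Let $a(y):=\epsilon a_1(y/\epsilon)$, and define the weight $\psi$ by $\psi'/\psi=1/a$ and $\psi(y)=y$ for $y\ge\epsilon$. Near $0$ it is a multiple of $y^2$; such a cutoff is used in \cite{He}. For $\xi\notin F(\R)$, set
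\[
V_\xi(z):=\frac{\psi(y)}{|F(z)-\xi|^2},\qquad M(\xi):=\sup_{y>0}V_\xi(z).
\]
Let $Y:=C_0T$ with $C_0$ a large constant, and $S:=\log(Y/\epsilon)$. We shall bound from both sides the weighted area
\[
\mathcal A:=4\int_0^Y\av{M\big(F_-(x-it)\big)\,|F_-'(x-it)|^2}dt .
\]

\subsection{Counting critical points}
The following is the argument of \cite{O1,BIPS}, in which we keep the contribution of the highest maximum.

\begin{lemma}\label{upper}
$\mathcal A\le S-\Sigma+C$.
\end{lemma}

\begin{proof}
Let $G:=F-2ia(y)F'$. Then
\[
\partial\log V_\xi=\frac{G-\xi}{2ia(F-\xi)},\qquad
\partial G=F'(1-a'-2iab'),\qquad\bar\partial G=a'F' .
\]
The critical points of $V_\xi$ are thus the solutions of $G=\xi$. At such a point, $V_\xi$ equals $V:=\psi/(4a^2|F'|^2)$, and the Hessian determinant has the sign of $\mathsf J:=|\bar\partial G|^2-|\partial G|^2$. As $\Delta\log V_\xi=-a'/a^2<0$, the point is a maximum if $\mathsf J>0$ and a saddle if $\mathsf J<0$.

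Let $\xi\notin F(\R)$ be a regular value of $G$. It has finitely many preimages, since $G-F\to0$ as $y\to0$ and $G\to\infty$ at infinity. The function $V_\xi$ tends to $0$ at the boundary and at infinity. It has one pole if $\xi\in\Omega_+$, and none otherwise. For a regular level $v>0$, each component of $\{V_\xi>v\}$ is a disk, by the minimum principle. By the index theorem, the number of maxima above $v$, minus the number of saddles above $v$, equals the number of components without a pole. This number is non-negative, and it is at least $1$ if $\xi\in\Omega_-$ and $v<M(\xi)$. Integrating in $v$,
\[
\sum_{G(z)=\xi}V(z)\sgn\mathsf J(z)\ge
\begin{cases}M(\xi),&\xi\in\Omega_-,\\0,&\xi\in\Omega_+.\end{cases}
\]

Integrate over $\{\im\xi>-2Y\}$ modulo $2\pi$, and use the area formula. By \eqref{dist}, this region contains $F_-(\{-Y<y<0\})$, and its preimage under $G$ lies between $\{y<2Y-C\}$ and $\{y<2Y+C\}$. The function $V\mathsf J$ is bounded, and is $O(1/y)$ for $y\ge1$. Hence $\mathcal A\le4\int_0^{2Y}\av{V\mathsf J}dy+C$. Because $\av{b'}=0$,
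\[
4\av{V\mathsf J}=\frac{\psi}{a^2}(2a'-1)-4\psi\av{|b'|^2}.
\]
The first term equals $1/y$ for $y\ge\epsilon$, and its integral over $(0,\epsilon)$ is a constant. By \eqref{dist}, the ranges $y<\epsilon$ and $y>2Y$ contribute $O(1)$ to $\Sigma$. The lemma follows.
\end{proof}

\subsection{An extension of the welding}

\begin{lemma}\label{lower}
$\mathcal A\ge S^2/(S+H)-C$.
\end{lemma}

\begin{proof}
Let $\rho_0:=(\varphi^{-1})'$, so that $\av{\rho_0}=1$ and $\av{\rho_0\log\rho_0}=H$. Let $X(x,t)$, $t\ge0$, be the harmonic extension of $\varphi^{-1}$ with $X-x$ bounded. Then $\rho:=X_x>0$ is the Poisson integral of $\rho_0$. Define
\[
Z:=X-tX_t+it\rho .
\]
From $X_{tt}=-\rho_x$ we get $Z_x=\rho-t\rho_t+it\rho_x$ and $Z_t=t\rho_x+i\rho+it\rho_t$, so that
\begin{equation}\label{Z}
Z_x-iZ_t=2\rho .
\end{equation}
The function $R:=F(Z+i\epsilon)-F_-(x-it)$ does not vanish, being the difference between a point of $\Omega_+$ and a point of $\overline{\Omega_-}$. By the definition of $M$,
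\begin{equation}\label{partner}
M\big(F_-(x-it)\big)\ge\frac{t\rho+\epsilon}{|R|^2}.
\end{equation}

The Fourier coefficients of $\rho_0$ are bounded by $1$. With \eqref{dist}, this gives at $t=Y$
\[
Z_x=O(1),\qquad R=x_0+i(2Y+t_0)+O(1),\qquad x_0:=\av{\varphi^{-1}(x)-x}.
\]
In particular $\Lambda:=\log R$ has a periodic branch. Since $\av{Z_x}=1$, we obtain $\re\av{\Lambda Z_x}\ge\log Y-C$ at $t=Y$. At $t=0$, a change of variable shows that $\re\av{\Lambda Z_x}$ is the mean of $\log|F(x+i\epsilon)-F(x)|$. This mean is $\log\epsilon$, because $F(z+i\epsilon)-F(z)$ is holomorphic, periodic and zero-free, and tends to $i\epsilon$ at $i\infty$.

Now differentiate in $t$ and integrate by parts. The terms containing $F'$ cancel, and \eqref{Z} gives
\[
\frac d{dt}\av{\Lambda Z_x}=\av{\Lambda_tZ_x-\Lambda_xZ_t}
=\av{\frac{F_-'}R\,(iZ_x+Z_t)}=\av{\frac{2i\rho F_-'}R}.
\]
By \eqref{partner} and the Cauchy--Schwarz inequality,
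\[
S-C\le\int_0^Y\av{\frac{2\rho|F_-'|}{|R|}}dt
\le\mathcal A^{1/2}\left(\int_0^Y\av{\frac{\rho^2}{t\rho+\epsilon}}dt\right)^{1/2}.
\]
The last integrand is convex in $\rho$, so that Jensen's inequality allows us to replace $\rho$ by $\rho_0$. The last integral is therefore at most
\[
\av{\rho_0\log(1+Y\rho_0/\epsilon)}\le S+H+\epsilon/Y .
\]
Thus $\mathcal A\ge(S-C)_+^2/(S+H+1)$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coef}]
The two lemmas give $\Sigma\le SH/(S+H)+C$. The right-hand side is $1$-Lipschitz in $S$, and $S=T+\log T+O(1)$.
\end{proof}

\section{The spectrum near the origin}\label{sec3}
Let $\Gamma$ be a quasicircle; constants may now depend on $\Gamma$. The map $F$ extends quasiconformally to $\C$, and $\varphi$ is quasisymmetric. We use Makarov's martingale \cite{M90}, together with a periodization in the spirit of Ivrii \cite{Iv}.

\subsection{A local variance bound}
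For an interval $I$, let $b_I$ be the limit as $y\to0$ of the mean of $b(x+iy)$ over $x\in I$. Since $b$ is a Bloch function, the limit exists, and $b_I=b(x+i|I|)+O(1)$ for $x\in I$ \cite{M90}. Fix a large integer $m$ and put $N:=\log m$. Choose $I'$ uniformly among the $m$ equal subintervals of $I$, and set
\[
\Delta:=b_{I'}-b_I,\qquad \Xi:=\log\frac{|\varphi(I)|}{m\,|\varphi(I')|}.
\]
Then $\mathbb E\Delta=0$ and $|\Delta|+|\Xi|\le CN$.

\begin{lemma}\label{local}
For every $I$ and every $0\le\lambda\le1$,
\[
\mathbb E|\Delta|^2\le(1-\lambda)^2N+\lambda^2\,\mathbb E\Xi+C\sqrt N,\qquad|\mathbb E\Delta^2|\le C\sqrt N .
\]
\end{lemma}

\begin{proof}
Precompose $F$ and $\varphi$ with a real affine map so that $I=[0,2\pi]$; this changes neither $\Delta$ nor $\Xi$. Restrict the Beltrami coefficient of $F$ to the strip $\Pi:=\{0<x<2\pi\}$ and extend it periodically. A suitably normalized solution $\tilde F$ of the resulting Beltrami equation is the lift of a map $\tilde f\in\mathcal S$ with a quasiconformal extension. We mark the associated objects with a tilde.

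We have $\tilde F=\Theta\circ F$ on $\Pi$, with $\Theta$ conformal on $F(\Pi)$. By Koebe's theorem, $\log\Theta'$ is Lipschitz in the hyperbolic metric of $F(\Pi)$, and $F:\Pi\to F(\Pi)$ is a hyperbolic quasi-isometry. Hence $\log\Theta'(F(z))$ is constant up to $O(e(x))$ for $|y|\le1$, where $e(x):=\log\big(4\pi/\operatorname{dist}(x,\partial I)\big)$. As $\tilde b(\pi+i)=O(1)$, it follows that
\begin{equation}\label{cmp1}
|\Delta-\tilde b(x+i/m)|\le Ce(x),\qquad x\in I'.
\end{equation}

The maps $\Phi:=F_-^{-1}\circ F$ and $\tilde\Phi:=\tilde F_-^{-1}\circ\tilde F$ of the lower half-plane, extended by reflection, are quasiconformal extensions of $\varphi$ and $\tilde\varphi$ with the same dilatation on $\Pi$. The same argument applies to the conformal map $\tilde\Phi\circ\Phi^{-1}$. By quasisymmetry, its derivative at $\varphi(\pi)$ is comparable to $|\tilde\varphi(I)|/|\varphi(I)|$. The mean value theorem then gives
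\begin{equation}\label{cmp2}
|\Xi-\tilde\Xi|\le Ce(x),\qquad x\in I';
\end{equation}
on the two end intervals one simply uses $|\Xi|+|\tilde\Xi|\le CN$.

Let $H$ be the relative entropy for $\tilde f$ at $r=e^{-1/m}$. Let $g(z)$ be the Green function of the exterior of $\tilde f(r\partial\D)$ with pole at infinity, evaluated at $\tilde f(e^{iz})$, for $y\le1/m$. It is positive and harmonic for $0<y<1/m$, and vanishes for $y=1/m$. Harnack's inequality in this strip, and then in the exterior domain, followed by the monotonicity of Green functions, gives for $x\in I'$
\begin{align*}
\frac{d\omega_-}{d\omega_+}=|g_y(x+i/m)|&\gtrsim m\,g\big(x+i/(2m)\big)\gtrsim m\,g(x-i/m)\\
&\ge m\,|\im\tilde\Phi(x-i/m)|\gtrsim m\,|\tilde\varphi(I')| .
\end{align*}
Thus $H\le\mathbb E\tilde\Xi+C\le\mathbb E\Xi+C$, by \eqref{cmp2}.

Since $TH/(T+H)\le(1-\lambda)^2T+\lambda^2H$, Theorem \ref{coef} yields at height $1/m$
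\[
\av{|\tilde b|^2}\le(1-\lambda)^2N+\lambda^2\,\mathbb E\Xi+C\log N\le CN.
\]
Moreover $\langle\tilde b^2\rangle=0$. As $e\in L^2(I)$, both claims follow from \eqref{cmp1}.
\end{proof}

\subsection{Proof of Theorem \ref{lil}}
Let $p\ne0$ be small, let $q:=\lambda^2|p|^2/4$, and choose $m$ with $N\asymp|p|^{-2/5}$. Taylor's formula and Lemma \ref{local} give
\begin{align*}
\mathbb E\,e^{\re(p\Delta)-q\Xi}
&\le1-q\,\mathbb E\Xi+\tfrac14|p|^2\big(\mathbb E|\Delta|^2+|\mathbb E\Delta^2|\big)+C|p|^3N^3\le e^{NB},\\
B&:=\tfrac14(1-\lambda)^2|p|^2+C|p|^{11/5}.
\end{align*}
Let $I_j$ be the $m$-adic subinterval of $[0,2\pi]$ of generation $j$ containing $x$. Then
$e^{\re(pb_{I_j})-jNB}(|\varphi(I_j)|/|I_j|)^q$
is a positive supermartingale starting at $1$. Because $|p|N\le1$, it is comparable to $e^{\re(pb(z))}(y^*/y)^qy^B$ for $|I_{j+1}|\le y\le|I_j|$, uniformly in $p$. Taking expectations proves (i).

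For (ii), write $y=e^{-T}$ and $v_\lambda(x,T):=(1-2\lambda)T+\lambda^2\log(1/y^*)$. By the maximal inequality, outside a set of $x$ of measure $2\pi e^{-u}$, we have for all $T\ge0$
\begin{equation}\label{ville}
\re\big(pb(z)\big)\le\tfrac14|p|^2v_\lambda(x,T)+C|p|^{11/5}T+u+C .
\end{equation}
Fix rational numbers $\lambda\in[0,1]$, $\theta$, $v>0$ and $\varrho>1$. Apply \eqref{ville} with
\[
T_j:=\varrho^j,\qquad u_j:=\varrho\log j,\qquad p_j:=2e^{-i\theta}\sqrt{u_j/(vT_j)} .
\]
By the Borel--Cantelli lemma, almost every $x$ satisfies it for all large $j$. If also $\limsup v_\lambda/T\le v$, we get for $T_{j-1}\le T\le T_j$
\[
\re\big(e^{-i\theta}b(z)\big)\le(1+o(1))\sqrt{vu_jT_j}\le(\varrho+o(1))\sqrt{vT\log\log T}.
\]
We have $d(x)>0$ by quasisymmetry, and $d(x)\le1$ wherever $\varphi$ is differentiable. Moreover $\limsup v_\lambda/T=1-2\lambda+\lambda^2/d(x)$, which tends to $1-d(x)$ as $\lambda\to d(x)$. Letting the rational parameters vary proves (ii), since $b(z)-\log f'(e^{iz})$ is bounded.\qed

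\section{Two-sided integral means spectrum}\label{sec4}
\subsection{Exponents and reflection}
We first treat a family of exponents depending on three real parameters. For small $\eta>0$, let $\mathcal P$ be the connected set of pairs
\[
c_\pm=e^{t_\pm+i\vartheta},\qquad|t_\pm|,|\vartheta|\le\eta,\quad t_-\le t_+,\quad t_++t_-<0 .
\]
To such a pair we attach the real number $J_0:=c_+\bar c_-\in(0,1)$ and the exponents
\begin{equation}\label{param}
\tau:=\frac{1-\bar c_+}{1-J_0},\qquad\sigma:=\frac{1-\bar c_-}{1-J_0}.
\end{equation}
They are unbounded on $\mathcal P$. We write $s:=1-\sigma$, $p:=2\sigma\tau$, $q:=|s|^2$ and $P_0:=|\bar\tau-s|^2$, the right-hand side of \eqref{bound}. Directly from \eqref{param},
\begin{equation}\label{rel}
s=\bar c_-\bar\tau,\qquad1-\tau=\bar c_+\bar\sigma,\qquad1-c_+=\bar\tau(1-J_0).
\end{equation}
Since $|c_-|\le\sqrt{J_0}$, we also have
\begin{equation}\label{size}
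|\sigma|\ge\tfrac12,\qquad\tfrac12|\tau|\le|s|\le2|\tau|,\qquad|s|\le3|\sigma|,\qquad|1-\tau|\le2|\sigma| .
\end{equation}

We couple the two sides by a variant of Becker's reflection \cite{Be}:
\[
G:=F-v,\qquad v:=\frac{2iy}{c_+}F',\qquad\nu:=2iyb'+1-c_+,\qquad J:=1-|\nu|^2 .
\]
Let $u:=-\im F_-^{-1}$ be the lift to $\Omega_-$ of the outer Green function. Where $G\in\Omega_-$, define $U$ and $a$ by
\[
U:=u\circ G,\qquad1+a:=-c_-\,v\,(\partial\log u)\circ G .
\]
If $\Gamma$ is the unit circle and $c_\pm=1$, then $G=\bar z$, $U=y$ and $\nu=a=0$. We use the operators
\[
D:=2iy\partial=y\partial_y+iy\partial_x,\qquad\bar D:=y\partial_y-iy\partial_x,\qquad\mathcal Z:=D-\nu\bar D .
\]

\begin{lemma}\label{flat}
For each $\varepsilon>0$ there are $\eta,k_0>0$ with the following property. If $\Gamma$ is a $k_0$-quasicircle and $|\log c_\pm|\le2\eta$, then for $y<y_0(\Gamma)$ we have $G(z)\in\Omega_-$, and the quantities
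\[
c_\pm-1,\quad\nu,\quad a,\quad Da,\quad\bar Da,\quad\frac U{y^*}-1,\quad
\frac{y^*F_-'(\varphi(x)-iy^*)}{yF'(z)}-1
\]
have modulus at most $\varepsilon$.
\end{lemma}

\begin{proof}
The maps $f_\pm$ have $K$-quasiconformal extensions, with $K\to1$ as $k_0\to0$. The rescaled maps
\[
\zeta\mapsto\frac{F(x+y\zeta)-F(x)}{F(x+y)-F(x)},\qquad
\zeta\mapsto\frac{F_-(\varphi(x)+y^*\zeta)-F(x)}{F(x+y)-F(x)}
\]
fix $0$ and $1$. They are $K$-quasiconformal embeddings into $\C$ of disks whose radii tend to infinity as $y\to0$. Along any sequence with $K\to1$ and radii tending to infinity, both converge to the identity, and do so with all derivatives in their respective half-planes. The listed quantities depend continuously on $c_\pm$, on the jet of the first map at $i$, and on that of the inverse of the second near $-i$. They vanish when both maps are the identity and $c_\pm=1$.
\end{proof}

We fix a small absolute $\varepsilon$, to be determined in Lemma \ref{square}, and the corresponding $\eta$ and $k_0$.

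\subsection{A differential identity for the mixed moments}
From $DF=c_+v$, $Dv=(\nu+c_+)v$ and $\bar Dv=v$, we obtain
\[
DG=-\nu v,\quad\bar DG=-v,\quad\bar D\nu=\nu+c_+-1,\quad\mathcal ZG=0,\quad\mathcal Z\bar G=-J\bar v .
\]
Since $u$ is harmonic, $\partial\bar\partial\log u=-|\partial\log u|^2$. Therefore
\[
D\log U=\frac{1+a}{c_-}\,\nu+\frac{1+\bar a}{\bar c_-},\qquad
\mathcal Z\log(1+a)=c_+-J\,\frac{1+\bar a}{\bar c_-}.
\]
With $A:=sa$ and $j:=J-J_0$, the second equation becomes, by \eqref{rel},
\begin{equation}\label{ZA}
\mathcal ZA=-\bar\tau(1+a)(j+J\bar a).
\end{equation}

For $\delta>0$, consider the weight
\[
W:=y^{P_0+\delta}\,e^{\re(pb)}\,(U/y)^q .
\]
We have $D\log W=P_0+\delta+\frac p2(\nu+c_+-1)+q(D\log U-1)$. By \eqref{rel}, $q/c_-=s\tau$ and $\frac p2(c_+-1)=\tau(s-\bar\tau)$. The constant terms other than $\delta$ cancel, and we are left with
\begin{equation}\label{theta}
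D\log W=\delta+\theta,\qquad\theta:=\tau(1+A)\nu+\bar\tau\bar A .
\end{equation}
Again by \eqref{rel},
\begin{equation}\label{Theta}
\Theta:=\theta-\nu\bar\theta-\bar D\nu=(\tau-1)\nu+\bar\tau(j+J\bar A).
\end{equation}

Every smooth periodic function $\Psi$ satisfies $y\frac d{dy}\av\Psi=\av{D\Psi}=\av{\bar D\Psi}$. For a smooth periodic test function $g$, define
\[
\mathcal J(y):=\re\av{W\big(1-\tau+\delta+g-\nu g\big)} .
\]
Apply $\bar D$ to the term $W\nu g$, and $D$ to the others. This gives
\begin{equation}\label{flux}
y\mathcal J'(y)=\av{W\,\re(E+\delta E_1)},
\end{equation}
where
\[
E:=(1-\tau)\theta+g\Theta+\mathcal Zg,\qquad E_1:=1-\tau+\delta+\theta+(1-\nu)g .
\]
We now choose $g$ so that $\re E$ is essentially a square. Let $\chi$ be a smooth function of $|A|$ with values in $[0,1]$, equal to $1$ for $|A|\le\sqrt\varepsilon$ and to $0$ for $|A|\ge2\sqrt\varepsilon$, with derivative $O(1/\sqrt\varepsilon)$. Take
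\[
g:=\tau(1+A)+g_*,\qquad g_*:=-\tau\sigma s\,a^2\chi .
\]

\begin{lemma}\label{square}
If $\varepsilon$ is a small enough absolute constant, then $\re(E+\delta E_1)\ge\delta/2$ for all pairs in $\mathcal P$, all $0<\delta\le1/50$ and all $y<y_0$.
\end{lemma}

\begin{proof}
Let $E_0$ be the value of $E$ without $g_*$. When \eqref{ZA}--\eqref{Theta} are substituted, the terms linear in $\nu$ cancel:
\[
E_0=(1-\tau)\bar\tau\bar A+|\tau|^2\big[(1+A)(j+J\bar A)-(1+a)(j+J\bar a)\big].
\]
By \eqref{rel}, the first term equals $|\tau|^2J_0\bar\sigma\bar a$. Since $A-a=-\sigma a$, we find
\begin{equation}\label{E0}
E_0=|\tau|^2\big[(q-1)J|a|^2-2j\re(\sigma a)\big].
\end{equation}
The contribution of $g_*$ is, by \eqref{ZA},
\begin{equation}\label{Estar}
E-E_0=2\chi|\tau|^2\sigma a(1+a)(j+J\bar a)+g_*\Theta-\tau\sigma s\,a^2\mathcal Z\chi .
\end{equation}
Put $\mathsf N:=|\tau\sigma a|^2$. As $q-1+2\re\sigma=|\sigma|^2$, we have the exact identity
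\[
E_0+2|\tau|^2\re\big(\sigma a(j+J\bar a)\big)=J\,\mathsf N .
\]
It remains to bound the other terms of \eqref{Estar}. We use \eqref{size}, and $|\nu|+|a|+|j|\le C\varepsilon$; the constants are absolute.
\begin{itemize}
\item Replacing $1+a$ by $1$ in the first term costs at most $C\varepsilon|\tau|^2|\sigma||a|^2\le C\varepsilon\mathsf N$.
\item Replacing $\chi$ by $1$ there costs at most $C\varepsilon|\tau|^2|\sigma a|$, and only where $|sa|\ge\sqrt\varepsilon$. This is at most $C\sqrt\varepsilon\,\mathsf N$.
\item On the support of $\chi$, we have $|\Theta|\le C\sqrt\varepsilon\,|\sigma|$. Hence $|g_*\Theta|\le C\sqrt\varepsilon\,\mathsf N$.
\item By Lemma \ref{flat}, $|\mathcal Z\chi|\le C\sqrt\varepsilon\,|s|$. The last term is thus at most $C\sqrt\varepsilon\,\mathsf N$.
\end{itemize}
So $\re E\ge\mathsf N/2$ for small $\varepsilon$. Next, by \eqref{theta},
\[
\re E_1=1+\delta+2\re(\tau A)+\re\big((1-\nu)g_*\big)\ge1-7\sqrt{\mathsf N},
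\]
because $|\tau A|\le3\sqrt{\mathsf N}$ and $|g_*|\le2\sqrt{\varepsilon\mathsf N}$. Finally,
\[
\tfrac12\mathsf N+\delta\big(1-7\sqrt{\mathsf N}\big)\ge\delta-\tfrac{49}2\delta^2\ge\delta/2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{special}
The bound \eqref{bound} holds on $k_0$-quasicircles for the exponents \eqref{param} attached to any pair in $\mathcal P$.
\end{proposition}

\begin{proof}
Write $\beta=\beta_\Gamma(p,q)$. Suppose that $0<\beta-P_0<1/50$, and take $\delta\in(\beta-P_0,1/50)$. Since $U\asymp y^*$, we have $\av W\to0$ as $y\to0$. Moreover $|\mathcal J|\le C_1\av W$, where $C_1$ depends on the exponents but not on $\delta$. By \eqref{flux} and Lemma \ref{square},
\[
y\mathcal J'\ge\frac\delta2\av W\ge\frac\delta{2C_1}\mathcal J,\qquad\mathcal J(0^+)=0 .
\]
Hence $\mathcal J>0$ and $\mathcal J=O(y^{\delta/2C_1})$, and $\int_0^y\av W\,dy/y$ obeys the same bound. So does $\av W$, because $y\partial_y\log W$ is bounded. This means that $\beta\le P_0+\delta-\delta/2C_1$, which is false for $\delta$ close to $\beta-P_0$.

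Thus $\beta-P_0$ takes no value in $(0,1/50)$ on $\mathcal P$. It is continuous there, since $b$ and $\log y^*$ are $O(\log(1/y))$. It vanishes at $c_+=1$, where $p=q=P_0=0$. As $\mathcal P$ is connected, $\beta\le P_0$ throughout.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $h\ge0$, $\ell_\pm>0$ and $L\in\C$. We say that $\Gamma$ \emph{realizes} $(h,\ell_+,\ell_-,L)$ if, along a sequence $N\to\infty$, there are $e^{(h+o(1))N}$ points $z=x+iy$, whose intervals $(x,x+y)$ are disjoint modulo $2\pi$, and at which, uniformly,
\[
-\frac{\log y}N\to\ell_+,\qquad-\frac{\log y^*}N\to\ell_-,\qquad-\frac{\log y+b(z)}N\to L .
\]
The functions $b$ and $\log y^*$ vary by $O(1)$ over a unit hyperbolic distance. Cutting $[0,2\pi]$ into intervals of length $y$ and sorting them by the values of these functions, we see that $\beta_\Gamma(p,q)$ is the maximum of
\[
\big[h-\ell_++\re\big(p(\ell_+-L)\big)+q(\ell_+-\ell_-)\big]/\ell_+
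\]
over the realized quadruples. Hence \eqref{bound} holds for a given $(\sigma,\tau)$ if and only if all of them satisfy
\begin{equation}\label{Q}
h\le Q(\sigma,\tau):=|1-\tau|^2\ell_++|1-\sigma|^2\ell_-+2\re(\sigma\tau L).
\end{equation}
When $|L|^2<\ell_+\ell_-$, the function $Q$ is strictly convex. Its critical point solves $(1-\bar\tau)\ell_+=\sigma L$ and $(1-\bar\sigma)\ell_-=\tau L$. By \eqref{rel}, this point is given by \eqref{param} with $c_\pm=L/\ell_\pm$, and
\begin{equation}\label{min}
\min Q=\re\big((\sigma+\tau)L\big)=\frac{2\ell_+\ell_-\re L-|L|^2(\ell_++\ell_-)}{\ell_+\ell_--|L|^2}.
\end{equation}

Fix a realized quadruple; we must prove \eqref{Q} for all $\sigma,\tau$. Inversion of $\Gamma$ exchanges its two sides. By the last estimate of Lemma \ref{flat} and continuity, $\log y^*+\log F_-'(\varphi(x)-iy^*)$ differs from $\log y+b(z)$ by a bounded amount. So the inverted curve realizes $(h,\ell_-,\ell_+,L)$. By the symmetry and homogeneity of \eqref{Q}, we may assume that $\ell_+=1\le\ell_-$.

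By Lemma \ref{flat}, applied with a smaller $\varepsilon$ and $c_\pm=1$, both $y\partial_yb$ and $y\partial_y\log U-1$ are arbitrarily small when $k_0$ is small. Decreasing $k_0$, we may thus assume that $|L-1|$ and $\ell_--1$ are at most $\eta/10$. Let $\ell'$ be slightly larger than $\max(\ell_-,|L|^2)$, and let $Q'\ge Q$ be obtained by replacing $\ell_-$ with $\ell'$. The pair $(L,L/\ell')$ belongs to $\mathcal P$. Proposition \ref{special} gives $h\le Q\le Q'$ at the point where $Q'$ is minimal, so that
\begin{equation}\label{hQ}
0\le h\le\min Q' .
\end{equation}
If we had $|L|^2>\ell_-$, we could let $\ell'\downarrow|L|^2$. The numerator in \eqref{min} would tend to $-|L|^2|1-L|^2$, which is negative since $|L|>1$. This contradicts \eqref{hQ}. Therefore $|L|^2\le\ell_-$, and letting $\ell'\downarrow\ell_-$ in $h\le Q'(\sigma,\tau)$ gives \eqref{Q} for all $\sigma,\tau$.\qed

\begin{proof}[Proof of Corollary \ref{dim}]
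For $(\ell_+,\ell_-,L)=(\alpha_+,\alpha_-,1+i\gamma)$, the minimum \eqref{min} equals $\mathcal F$. If the set is not empty, then $h=0$ is realized, so that $\mathcal F\ge0$. Fix $h>\mathcal F$. For small $\delta$ and small dyadic $y$, at most $y^{-h/\alpha_+}$ dyadic intervals of length $y$ have their three quotients within $\delta$ of $(\alpha_+,\alpha_-,\gamma)$; otherwise a diagonal sequence would realize $(h,\alpha_+,\alpha_-,1+i\gamma)$. The corresponding arcs have diameter $y^{1/\alpha_++O(\delta)}$, and each point of the set lies in one of them for all small $y$. Now let $\delta\to0$ and $h\to\mathcal F$.
\end{proof}

\section{Universal spectrum}\label{univ}
Let $B(p,q)$ be the supremum of $\beta_\Gamma(p,q)$ over all quasicircles, and $B_{k}(p,q)$ the supremum over $k$-quasicircles. Theorem \ref{main} bounds $B_{k_0}$ by \eqref{bound}, and two families of exponents give equality.

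The first is $\sigma+\bar\tau=1$, where the bound is $0$ and is attained by the circle. For real exponents this is the parabola $p=2s(1-s)$, $q=s^2$. The second comes from a lens with interior angles $\pi(1+1/n)$, which is a $k_0$-quasicircle for large $n$. Above a vertex, $|F'|\asymp y^{1/n}$ and $y^*\asymp y^{(n+1)/(n-1)}$. A single interval of length $y$ thus contributes $y\cdot y^{-2n}\cdot y^{2(n-1)}=y^{-1}$ to the mean in \eqref{brennan}. Hence
\[
B_{k_0}\big(-2n^2,(n-1)^2\big)=1\qquad\text{for all large }n .
\]

Theorem \ref{lil} is asymptotically sharp as $d\to1$. For quasi-Fuchsian limit sets near the circle, McMullen's formulas \cite{Mc} show that the asymptotic variance of $\log f'$ and the dimension drop $1-d$ agree to leading order. Theorems \ref{coef} and \ref{lil} turn this infinitesimal identity into a global inequality.

We have not proved \eqref{bound} for $B$ itself. Section \ref{sec4} needs the reflection $G$ to be nearly anticonformal. Section \ref{sec2} allows $G$ to fold, but uses that the points are sampled by the harmonic measure of one side. We expect \eqref{bound} to hold for all quasicircles. By \cite{O2}, it cannot be an equality for all exponents, already on the line $q=0$.

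\end{document}
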